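\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fM}{\mathfrak M}
\newcommand{\pp}{\mathbb P}
\newcommand{\lar}{\longrightarrow}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
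\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Monotonicity of Hilbert functions]{Sylvester forms and Sally's monotonicity problem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert function, Cohen--Macaulay local ring, Sylvester forms, mapping cone, Fitting ideal, Gorenstein ring.}

\begin{abstract}
We determine the dimensions and embedding codimensions in which every Cohen--Macaulay local ring has a non-decreasing Hilbert function.
In each positive dimension, this happens exactly when the codimension is at most two.
The positive half was known in dimension one and for complete intersections.
In codimension three, any finite sequence of integers occurs as consecutive differences of the Hilbert function, and from dimension two on the examples are normal domains.
For Gorenstein rings the same occurs in codimension four.
The tools are determinants of content matrices and iterated mapping cones.
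\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to decide when small embedding codimension forces the Hilbert function of a Cohen--Macaulay local ring to be non-decreasing.

Let $(R,\fm)$ be a Noetherian local ring and let $\lambda$ denote length.
The {\em Hilbert function} and the {\em Hilbert series} of $R$ are
$$H_R(n)=\lambda(\fm^n/\fm^{n+1}),\qquad \mathcal H_R(z)=\sum_{n\geq 0}H_R(n)z^n .$$
By the {\em codimension} of $R$ we mean $\edim R-\dim R$, where $\edim R=H_R(1)$.
If the associated graded ring has positive depth, then $H_R$ is non-decreasing.
That depth can be zero even for a complete intersection of codimension two.
Sally conjectured that $H_R$ is nevertheless non-decreasing when $R$ is a one-dimensional Cohen--Macaulay ring of small enough embedding dimension (\cite{Sa}).

In dimension one the threshold is known.
Elias proved the conjecture in codimension two (\cite{El}).
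Decreasing Hilbert functions were found by Herzog--Waldi (\cite{HW}) and Orecchia (\cite{Or}), and in codimension three by Gupta--Roberts (\cite{GR}).
Rossi asked the same question for Gorenstein rings (\cite[Problem 4.9]{Ro}).
Oneto--Strazzanti--Tamone answered it in the negative, with one-dimensional examples of large embedding dimension (\cite{OST}).

These results do not pass to higher dimension by the usual devices.
A superficial element need not be regular on the associated graded ring, so the positive result does not lift formally.
Adjoining a variable replaces the Hilbert function by its partial sums, which destroys every counterexample.
The closest result in higher dimension is due to Puthenpurakal: a {\em complete intersection} of codimension two and positive dimension has a non-decreasing Hilbert function (\cite[Theorem 2]{Pu1}).
See \cite{ERV} and \cite{Pu2} for accounts of the problem.

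We settle the problem for Cohen--Macaulay rings of every dimension $\delta\geq 1$.

\smallskip

$\bullet$ (codimension at most two) The Hilbert function is non-decreasing, and it is strictly increasing if $\delta\geq 2$.
There is a sharp lower bound for its growth.
Monotonicity only requires $\depth R\geq 1$ and $\edim R-\depth R\leq 2$, and $R$ need not contain a field (Theorem~\ref{codim2}).

\smallskip

$\bullet$ (codimension three) Every finite sequence of integers occurs as consecutive differences $H_R(n)-H_R(n-1)$.
For $\delta\geq 2$ one can take $R$ to be a normal domain (Theorem~\ref{codim3} and Corollary~\ref{differences}).

\smallskip

$\bullet$ (Gorenstein rings) The preceding statement holds for Gorenstein rings of codimension four (Theorem~\ref{gorenstein}).

\smallskip

The method has some resemblance to the work of Simis and Toh\v aneanu on Rees algebras of almost complete intersections (\cite{ST}).
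They produce equations as determinants of content matrices, called Sylvester forms, and control each step by a colon ideal and a mapping cone.
They also use mapping cones to compare a problem with its specialization to fewer variables.
Here, iterated mapping cones specialize the defining ideal of $R$ to a line, where the determinants of its syzygy matrix give the required bound.
In the other direction, we adjoin an element $t$ to a ring of codimension two by means of equations linear in $t$.
Their Sylvester forms cut out the smaller ring, and a mapping cone shows that the larger one is Cohen--Macaulay.

Two further ingredients are classical.
The length count in Lemma~\ref{cone} is the one behind Singh's formula (\cite{Si}).
The use of general syzygies to obtain a codimension two ideal with prescribed local cohomology goes back to Bourbaki, Evans--Griffith and Rao (\cite{Bo}, \cite{EG}, \cite{Ra}).

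\medskip

The paper has two sections.
The first sets up the construction by Sylvester forms and proves an inequality valid for any ideal in a regular local ring.
The second applies these tools in codimension two, in codimension three and to Gorenstein rings, in that order.

\section{General methods}

\subsection{Sylvester forms}

In this subsection $k$ is an algebraically closed field of characteristic zero, $S=k[x_1,\ldots,x_N]$ is standard graded with $N\geq 4$, and $\fn=(x_1,\ldots,x_N)$.

\begin{Definition}
Let $f_i=a_it-b_i\in S[t]$, with $a_i,b_i\in S$ for $1\leq i\leq \mu$.
The {\em content matrix} of $f_1,\ldots,f_\mu$ with respect to $(1,t)$ is
$$\Theta=\begin{pmatrix}-b_1&\cdots&-b_\mu\\ a_1&\cdots&a_\mu\end{pmatrix}.$$
Its $2\times 2$ minors $a_ib_j-a_jb_i$ are the {\em Sylvester forms} of the $f_i$.
\end{Definition}

By Cramer's rule the Sylvester forms lie in $(f_1,\ldots,f_\mu)\cap S$.
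For an arbitrary choice of the $b_i$ they generate an ideal of large height.
We need a choice for which the height is two.

Let $\fa=(a_1,\ldots,a_\mu)$ be a homogeneous $\fn$-primary ideal, with $d_i=\deg a_i$.
Note that $\mu\geq N\geq 4$.
Define the syzygy module $E$ by
$$0\lar E\lar G=\bigoplus_{i=1}^{\mu}S(-d_i)\stackrel{a}{\lar}S .$$
It has rank $\mu-1$.
Away from $\fn$ it is locally a free direct summand of $G$.
A choice of $\mu-2$ elements of $E_D$ gives a map $\Phi:F=S(-D)^{\mu-2}\to G$.
We put
$$w=(\mu-2)D-\sum_{i=1}^\mu d_i ,$$
and always take $D$ so large that $w\geq 1$.

The next lemma plays the role that the Northcott-type statement \cite[Lemma 1.2]{ST} plays for two equations.

\begin{Lemma}\label{sylvester}
Suppose that the ideal $I_{\mu-2}(\Phi)$ of maximal minors has height at least two.
Then there are forms $b_i\in S_{d_i+w}$, $\beta\in S_w$ and $\alpha\in S_{2w}$ such that the ring
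$$R=S[t]/(a_1t-b_1,\ldots,a_\mu t-b_\mu,\ t^2-\beta t-\alpha),\qquad \deg t=w,$$
has the following properties.
\begin{enumerate}
\item[{\rm (i)}] $R$ is Cohen--Macaulay of dimension $N-2$, with free $S$-resolution
$$0\lar F(-w)\stackrel{\Phi}{\lar}G(-w)\stackrel{\Theta}{\lar}S\oplus S(-w)\lar R\lar 0 .$$
\item[{\rm (ii)}] If $\fb$ is the kernel of $S\to R$, there is an exact sequence
$$0\lar S/\fb\lar R\lar (S/\fa)(-w)\lar 0 .$$
\item[{\rm (iii)}] $\fb=I_2(\Theta):\fn^\infty$, and $\fb$ agrees with $I_{\mu-2}(\Phi)$ away from $\fn$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The map $\Phi$ is injective, and we regard $F$ as a submodule of $E$.

\smallskip

{\sc Claim 1:} $E/F$ is torsion-free of rank one.

The module $G/F$ has projective dimension at most one.
By the Auslander--Buchsbaum formula its associated primes have height at most one.
At such primes it is free, by the hypothesis on $I_{\mu-2}(\Phi)$.
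Hence $G/F$ is torsion-free, and so is its submodule $E/F$.
The rank of $E/F$ is $(\mu-1)-(\mu-2)=1$.

\smallskip

Since $S$ is factorial, $E/F\simeq\fb(w')$ for an integer $w'$ and a homogeneous ideal $\fb$ contained in no prime of height one.
We have $\Ext^1_S(\fa,S)=\Ext^2_S(S/\fa,S)=0$ because $N>2$.
So the composite $E\to\fb(w')\subset S(w')$ extends to a graded map $b:G\to S(w')$.
Let $b_1,\ldots,b_\mu$ be its entries, and form the content matrix $\Theta$.

Up to twists, the identity of $E$ and the map $b$ give a map of complexes
$$\begin{array}{ccccccccc}
0&\to&F&\lar&E&\stackrel{b}{\lar}&S&\lar&0\\
&&\uparrow&&\|&&\ \uparrow{\scriptstyle b}&&\uparrow\\
&&0&\lar&E&\lar&G&\stackrel{a}{\lar}&S .
\end{array}$$
After cancelling $E$, its mapping cone is
\begin{equation}\label{resolution}
0\lar F(-w')\stackrel{\Phi}{\lar}G(-w')\stackrel{\Theta}{\lar}S\oplus S(-w').
\end{equation}
This complex is exact, since $\ker\Theta=\ker a\cap\ker b=F$.
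Let $W$ be its cokernel.
An element $(s,0)$ lies in the image of $\Theta$ exactly when $s\in b(E)=\fb$.
Thus there is an exact sequence
\begin{equation}\label{extension}
0\lar S/\fb\lar W\lar (S/\fa)(-w')\lar 0 .
\end{equation}

{\sc Claim 2:} $W$ is Cohen--Macaulay of dimension $N-2$, and $w'=w$.

By (\ref{extension}), $W\neq0$ and $\dim W\leq N-2$.
By (\ref{resolution}), $\depth W\geq N-2$.
This proves the first assertion.
It follows that the numerator
$$1+z^{w'}-\sum_i z^{d_i+w'}+(\mu-2)z^{D+w'}$$
of the Hilbert series of $W$ is divisible by $(1-z)^2$.
Its derivative at $z=1$ is $w-w'$, so $w'=w$.

\smallskip

{\sc Claim 3:} $W$ is a graded $S$-algebra with the stated presentation.

Let $X=\Proj(S/\fb)$.
By (\ref{extension}), $W$ and $S/\fb$ define the same sheaf on $\pp^{N-1}$.
Since $\depth W=N-2\geq2$, we get
$$W=\bigoplus_{n\in\mathbb Z}H^0(X,\mathcal O_X(n)),$$
which is a graded ring extending $S/\fb$.
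Its identity is the class of $(1,0)$.
Let $t$ be the class of $(0,1)$.
Then $a_it=b_i$ in $W$.
As $W=S+St$, we also have $t^2=\beta t+\alpha$ for some $\beta\in S_w$ and $\alpha\in S_{2w}$.
So the ring $R$ in the statement maps onto $W$.
Conversely, $R$ is generated as an $S$-module by $1$ and $t$, and these satisfy the relations that define $W$.
Hence $R\simeq W$.

\smallskip

This proves (i) and (ii).
For (iii), observe that the Sylvester forms are the images under $b$ of the Koszul syzygies of $a_1,\ldots,a_\mu$.
These syzygies generate $E$ away from $\fn$, so $I_2(\Theta)$ and $\fb$ agree away from $\fn$.
The ideal $\fb$ is saturated because $S/\fb$ embeds in $W$.
Finally, at a prime $\fp\neq\fn$ the sequence $0\to F_\fp\to E_\fp\to\fb_\fp\to0$ is a free resolution.
By the Hilbert--Burch theorem (\cite[Theorem 1.4.17]{BH}), $\fb_\fp=g\,I_{\mu-2}(\Phi)_\fp$ for some $g\in S_\fp$.
The element $g$ is a unit, since $\fb$ lies in no prime of height one.
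\end{proof}

To choose $\Phi$ we use the following form of Bertini's theorem, a consequence of \cite{Kl}.
Let $\mathcal E$ be a vector bundle of rank $r$ on a smooth variety $Y$ over $k$, generated by a finite-dimensional space of sections.
For $r-1$ general sections in that space, the scheme where they are dependent is empty or of pure codimension two.
It is smooth outside the locus where they have rank at most $r-3$, and that locus is empty or of codimension six in $Y$.

\begin{Lemma}\label{general}
Suppose that $E$ is generated in degrees at most $D$, and let $\Phi$ be given by $\mu-2$ general elements of $E_D$.
Then Lemma~\ref{sylvester} applies, and $R$ is a normal domain.
The singular locus of $\Spec R$ is the vertex or has codimension at least four.
\end{Lemma}

\begin{proof}
The sheaf $\widetilde E(D)$ on $\pp^{N-1}$ is a subbundle of $\widetilde G(D)$ of rank $\mu-1$, generated by $E_D$.
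The scheme where the chosen sections are dependent is defined by $I_{\mu-2}(\Phi)$.
So this ideal has height at least two.
By Lemma~\ref{sylvester}(iii) the scheme is $X=\Proj(S/\fb)$.
Thus $X$ is smooth outside a subset of codimension at least four in $X$.

By Lemma~\ref{sylvester}(ii), $\Spec R$ minus its vertex is the punctured cone over $X$.
This gives the last assertion.
The vertex has codimension $N-2\geq2$, so $R$ is regular in codimension one.
Being Cohen--Macaulay, it is normal.
It is positively graded with $R_0=k$, so it is a domain.
\end{proof}

\subsection{Specialization to a line}

In this subsection $(P,\fm)$ is any regular local ring.
For power series with integer coefficients, $\succeq$ denotes coefficientwise inequality.
It is preserved under multiplication by $1/(1-z)$.

A {\em filtered module} is a finitely generated $P$-module $M$ with submodules $M=M_0\supset M_1\supset\cdots$ such that $\fm M_n\subset M_{n+1}$.
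We write
$$\mathcal H_M(z)=\sum_{n\geq0}\lambda(M_n/M_{n+1})z^n,$$
and give every quotient of $M$ the image filtration.

\begin{Lemma}\label{cone}
Let $M$ be a filtered module and let $x\in\fm$.
Then
$$\frac{\mathcal H_{M/xM}(z)}{1-z}\succeq\mathcal H_M(z),$$
with equality if $(M_{n+1}:_Mx)=M_n$ for all $n$.
\end{Lemma}

\begin{proof}
Put $\overline M=M/xM$.
The mapping cone of multiplication by $x$ from $M/M_n$ to $M/M_{n+1}$ gives the exact sequence
$$0\to\frac{(M_{n+1}:_Mx)}{M_n}\to\frac M{M_n}\stackrel{x}{\lar}\frac M{M_{n+1}}\to\frac{\overline M}{\overline M_{n+1}}\to0 .$$
Therefore
$$\lambda(M_n/M_{n+1})=\lambda(\overline M/\overline M_{n+1})-\lambda\big((M_{n+1}:_Mx)/M_n\big).$$
The first term on the right is the coefficient of $z^n$ in $\mathcal H_{\overline M}(z)/(1-z)$.
\end{proof}

We iterate this lemma on the defining ideal itself, regarded as a module, rather than on the quotient ring.

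The {\em order} of a nonzero ideal $I$ is $\ord I=\max\{n\mid I\subset\fm^n\}$.
If $I$ has $\mu$ generators and syzygy matrix $\psi$, its first Fitting ideal is $\Fitt_1(I)=I_{\mu-1}(\psi)$.
Since $I$ has rank one, $\Fitt_0(I)=0$ and $\Fitt_1(I)\neq0$.

\begin{Proposition}\label{fitting}
Let $N=\dim P\geq3$, and let $I$ be a nonzero proper ideal of $P$.
Put $o=\ord I$ and $\varphi=\ord\Fitt_1(I)$.
Then
$$(1-z)\,\mathcal H_{P/I}(z)\succeq\frac1{(1-z)^{N-3}}\left(\sum_{n=0}^{o-1}(n+1)z^n+(o-\varphi)\frac{z^o}{1-z}\right).$$
\end{Proposition}

\begin{proof}
Passing to $P[u]_{\fm P[u]}$ changes neither the Hilbert function nor $o$ and $\varphi$.
So we may assume that the residue field is infinite.

Choose an element of $\Fitt_1(I)$ of order $\varphi$, and a rational point at which its initial form does not vanish.
Choose a regular system of parameters $x_1,\ldots,x_{N-1},y$ for which this point is $(0:\cdots:0:1)$.
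Then $V=P/(x_1,\ldots,x_{N-1})$ is a discrete valuation ring with parameter $y$, and
$$\Fitt_1(I)V=(y^\varphi).$$

Filter $I$ by $I_n=I\cap\fm^n$, so that
$$\mathcal H_I(z)=\frac1{(1-z)^N}-\mathcal H_{P/I}(z).$$
Put $L=I/(x_1,\ldots,x_{N-1})I=I\otimes_PV$.

\smallskip

{\sc Claim 1:} $\displaystyle \frac{\mathcal H_L(z)}{(1-z)^{N-2}}\succeq(1-z)\,\mathcal H_I(z)$.

Multiplication by $x_1$ raises the order of a nonzero element of $P$ by exactly one.
Hence $(I_{n+1}:_Ix_1)=I_n$, and Lemma~\ref{cone} gives the equality
$$(1-z)\,\mathcal H_I(z)=\mathcal H_{I/x_1I}(z).$$
Now apply the inequality of Lemma~\ref{cone} successively to the $N-2$ elements $x_2,\ldots,x_{N-1}$.

\smallskip

{\sc Claim 2:} $\displaystyle \sum_{n\geq o}(n+1-o+\varphi)z^n\succeq\frac{\mathcal H_L(z)}{1-z}$.

Fitting ideals commute with base change, so $\Fitt_0(L)=0$ and $\Fitt_1(L)=(y^\varphi)$.
Over the discrete valuation ring $V$, this says that $L$ is the direct sum of $V$ and a module of length $\varphi$.

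The coefficient of $z^n$ on the right side is $\lambda(L/L_{n+1})$.
Since $I_o=I$, we have $L_o=L$, so this coefficient is zero for $n<o$.
For $n\geq o$ we have $L_{n+1}\supset y^{n+1-o}L$, and therefore
$$\lambda(L/L_{n+1})\leq\lambda(L/y^{n+1-o}L)\leq n+1-o+\varphi .$$

\smallskip

As $N\geq3$, the two claims combine to give
$$\frac1{(1-z)^{N-3}}\sum_{n\geq o}(n+1-o+\varphi)z^n\succeq(1-z)\,\mathcal H_I(z).$$
Subtract both sides from
$$\frac1{(1-z)^{N-1}}=\frac1{(1-z)^{N-3}}\sum_{n\geq0}(n+1)z^n$$
to obtain the statement.
\end{proof}

\section{Hilbert functions in small codimension}

\subsection{The case of codimension two}

\begin{Theorem}\label{codim2}
Let $R$ be a Noetherian local ring with $\depth R\geq1$ and $\edim R-\depth R\leq2$.
\begin{enumerate}
\item[{\rm (a)}] $H_R$ is non-decreasing. If $\dim R\geq2$, it is strictly increasing.
\item[{\rm (b)}] Suppose that $R$ is Cohen--Macaulay of dimension $\delta$ and codimension two. Let $o$ be the order of the defining ideal in a minimal Cohen presentation of $\widehat R$. Then
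$$(1-z)\,\mathcal H_R(z)\succeq\frac{1+2z+\cdots+oz^{o-1}}{(1-z)^{\delta-1}} .$$
\end{enumerate}
\end{Theorem}

\begin{proof}
We may assume that $R$ is complete.
Write $R=P/I$ with $P$ regular of dimension $N=\edim R$.
If $I=0$ there is nothing to prove, so let $I\neq0$.
By the Auslander--Buchsbaum formula, $R$ has projective dimension $N-\depth R\leq2$ over $P$.

If $N\leq2$, then $N=2$ and $I$ is principal.
In this case $\dim R=1$ and $H_R(n)=\min\{n+1,\ord I\}$, which is non-decreasing.

Let $N\geq3$.
The ideal $I$ has a resolution $0\to P^{\mu-1}\to P^\mu\to I\to0$.
The Hilbert--Burch theorem gives $I=g\cdot\Fitt_1(I)$ for some nonzero $g\in P$.
In the notation of Proposition~\ref{fitting}, this means that
$$o-\varphi=\ord g\geq0 .$$
So the right side of the inequality in that proposition has nonnegative coefficients, and $H_R$ is non-decreasing.

If $N\geq4$, all those coefficients are positive.
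If $N=3$ and $\dim R=2$, then $I$ has height one while $\Fitt_1(I)$ lies in no prime of height one.
Thus $g$ is not a unit, $o>\varphi$, and again all coefficients are positive.
This proves (a).

In (b) we have $N=\delta+2$ and $g$ is a unit.
The inequality is Proposition~\ref{fitting} with $\varphi=o$.
\end{proof}

\begin{Example}
The ring $k[[x_1,\ldots,x_\delta,u,v]]/(u,v)^o$ gives equality in (b), for all $\delta\geq1$ and $o\geq2$.
\end{Example}

For $\delta=1$, Theorem~\ref{codim2} recovers the theorem of Elias.
For complete intersections it recovers that of Puthenpurakal.

\subsection{The case of codimension three}

From now on $k$ is again algebraically closed of characteristic zero.
For a positively graded $k$-algebra $R$, the symbol $H_R$ denotes the Hilbert function of the local ring at the vertex.
It agrees with the graded Hilbert function when $R$ is standard graded.

\begin{Theorem}\label{codim3}
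Let $\delta,q\geq1$, let $S=k[x_1,\ldots,x_{\delta+2}]$, and let $\fa\subset S$ be any proper homogeneous ideal.
Put $\fM=(x_1,\ldots,x_{\delta+2},t)\subset S[t]$.
There is a positively graded Cohen--Macaulay ring $R=S[t]/J$ of dimension $\delta$ such that
\begin{equation}\label{approx}
J+\fM^{q+1}=(t^2,\,t\fa)+\fM^{q+1}.
\end{equation}
Its local ring at the vertex has codimension three, and
\begin{equation}\label{formula}
H_R(n)=\binom{n+\delta+1}{\delta+1}+H_{S/\fa}(n-1)\qquad\text{for }1\leq n\leq q .
\end{equation}
If $\delta\geq2$, one can take $R$ to be a normal domain whose singular locus is the vertex or has codimension at least four.
\end{Theorem}

\begin{proof}
First let $\delta\geq2$, so that $N=\delta+2\geq4$.
Replacing $\fa$ by $\fa+\fn^q$ changes neither (\ref{approx}) nor (\ref{formula}).
We may thus assume that $\fa$ is $\fn$-primary.

Since $\mu\geq4$, the weight $w=(\mu-2)D-\sum d_i$ tends to infinity with $D$.
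Choose $D$ as in Lemma~\ref{general} and so large that $w\geq q$.
We obtain a normal Cohen--Macaulay domain $R=S[t]/J$ of dimension $\delta$, with the stated singular locus, where
$$J=(a_1t-b_1,\ldots,a_\mu t-b_\mu,\ t^2-\beta t-\alpha).$$
The forms $b_i$, $\beta$ and $\alpha$ of $S$ have degrees $d_i+w$, $w$ and $2w$.
Hence $b_i$, $\beta t$ and $\alpha$ all lie in $\fM^{w+1}\subset\fM^{q+1}$.
This proves (\ref{approx}).

Now let $\delta=1$.
Apply the case just proved to the ring $S[x_4]$ and the ideal $(\fa,x_4)$.
The variable $x_4$ is nonzero in the resulting two-dimensional domain, because the defining ideal has order at least two.
The quotient by $x_4$ is Cohen--Macaulay of dimension one and satisfies (\ref{approx}).

In both cases, (\ref{approx}) shows that $H_R$ agrees up to degree $q$ with the Hilbert function of the standard graded ring
$$S[t]/(t^2,t\fa)=S\oplus(S/\fa)\,t .$$
This gives (\ref{formula}).
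In particular $H_R(1)=\delta+3$.
\end{proof}

\begin{Example}
Take $\delta=2$ and $\fa=(x_1,\ldots,x_4)^5$.
Then $\mu=56$, and $E$ is generated in degree six.
For $D=6$ we get $w=54\cdot6-56\cdot5=44$.
The ring $R$ is a normal surface singularity in five-space, with Hilbert function
$$1,\ 5,\ 14,\ 30,\ 55,\ 91,\ 84,\ 120,\ \ldots$$
\end{Example}

\begin{Corollary}\label{differences}
Let $\delta\geq1$, and let $c_1,\ldots,c_p$ be arbitrary integers.
For every sufficiently large $m$ there is a Cohen--Macaulay local ring $R$ of dimension $\delta$ and codimension three with
$$H_R(m+j)-H_R(m+j-1)=c_j\qquad\text{for }1\leq j\leq p .$$
If $\delta\geq2$, one can take $R$ to be a normal domain.
\end{Corollary}

\begin{proof}
Define a function $h$ by $h(i)=\binom{i+\delta+1}{\delta+1}$ for $0\leq i\leq m-1$, by
$$h(m+j-1)=h(m+j-2)-\binom{m+j+\delta}{\delta}+c_j\qquad\text{for }1\leq j\leq p,$$
and by $h(i)=0$ for $i\geq m+p$.

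For $m$ large, each of the $p$ steps is a decrease.
Their total is $O(m^\delta)$, while $h(m-1)$ grows like $m^{\delta+1}/(\delta+1)!$.
So $h$ is nonnegative, and it is non-increasing from degree $m-1$ on.
Such a function satisfies Macaulay's growth condition.
By Macaulay's theorem (\cite[Theorem 4.2.10]{BH}), $h=H_{S/\fa}$ for a homogeneous ideal $\fa\subset S=k[x_1,\ldots,x_{\delta+2}]$.

Apply Theorem~\ref{codim3} with $q=m+p$, and localize at the vertex.
By (\ref{formula}),
$$H_R(m+j)-H_R(m+j-1)=\binom{m+j+\delta}{\delta}+h(m+j-1)-h(m+j-2)=c_j .\qedhere$$
\end{proof}

We can now give the complete answer.

\begin{Corollary}\label{classification}
Let $\delta\geq1$ and $c\geq0$.
Every Cohen--Macaulay local ring of dimension $\delta$ and codimension $c$ has a non-decreasing Hilbert function if and only if $c\leq2$.
\end{Corollary}

\begin{proof}
For $c\leq2$ use Theorem~\ref{codim2}.
For $c\geq3$, Corollary~\ref{differences} gives a Cohen--Macaulay local ring of dimension $\delta+c-3$ and codimension three with $H(m+1)<H(m)$ for some $m\geq1$.
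Divide it by a regular sequence of length $c-3$ lying in the $(m+2)$-th power of its maximal ideal.
The quotient has dimension $\delta$ and codimension $c$, and its Hilbert function is unchanged up to degree $m+1$.
\end{proof}

\subsection{The Gorenstein case}

\begin{Theorem}\label{gorenstein}
Let $\delta\geq1$, and let $c_1,\ldots,c_p$ be arbitrary integers.
For every sufficiently large $m$ there is a Gorenstein local ring $R$ of dimension $\delta$ and codimension four with
$$H_R(m+j)-H_R(m+j-1)=c_j\qquad\text{for }1\leq j\leq p .$$
If $\delta\geq2$, one can take $R$ to be a normal domain.
\end{Theorem}

\begin{proof}
Let $A$ be the graded normal domain of dimension $\delta+1$ constructed in the proof of Corollary~\ref{differences}.
Let $\fM$ be its irrelevant ideal, let $\omega$ be its graded canonical module, and put $q=m+p$.

The ring $A$ is finite over the standard graded ring $S$.
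Hence, for all large $s$, the space $\Lambda=\Hom_A(\omega,A)_s$ generates $\Hom_A(\omega,A)$ away from the vertex.
For large $s$ we also have $\sigma(\omega)\subset\fM^{q+1}$ for every $\sigma\in\Lambda$.

Choose a general $\sigma\in\Lambda$.
It is injective, since $\omega$ is torsion-free of rank one.
A proper ideal isomorphic to the canonical module has height one and defines a Gorenstein ring (\cite[Proposition 3.3.18]{BH}).
So $R=A/\sigma(\omega)$ is Gorenstein of dimension $\delta$.
Its Hilbert function agrees with that of $A$ up to degree $q$.
Thus it has the prescribed differences, and its embedding dimension is $\delta+4$.

On the smooth locus of $\Spec A$, the space $\Lambda$ is a base-point-free system of sections of the line bundle $\omega^{-1}$.
By Bertini's theorem, $\Spec R$ is smooth there.
The singular locus of $\Spec A$ is the vertex or has dimension at most $\delta-3$.
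So for $\delta\geq2$ the ring $R$ is regular in codimension one, and hence it is a normal domain.
Localizing at the vertex finishes the proof.
\end{proof}

\begin{Remark}
Our results do not decide the case of Gorenstein rings of codimension three, but Proposition~\ref{fitting} restricts it.
For such a ring $R=P/I$ of dimension $\delta\geq1$, the syzygy matrix of $I$ can be taken alternating, with $I$ generated by its submaximal Pfaffians (\cite[Theorem 3.4.1]{BH}).
The submaximal minors are, up to sign, the products of two of these Pfaffians.
Hence $\Fitt_1(I)=I^2$ and $\varphi=2o$.
For $n\geq o$ the proposition gives
$$H_R(n)-H_R(n-1)\geq\binom{o+1}2\binom{n-o+\delta}{\delta-1}-o\binom{n-o+\delta}{\delta}.$$
The right side is nonnegative when $n\leq o-1+\delta(o+1)/2$, so no decrease can occur in that range.
\end{Remark}

\begin{Question}
Does every Gorenstein local ring of codimension three and sufficiently large dimension have a non-decreasing Hilbert function?
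\end{Question}

\end{document}
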